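# Sharp John–Nirenberg–Trudinger inequalities for gradients in critical Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function on $\mathbb R^n$ whose Dirichlet energy on every ball of radius $r$ is $O(r^{n-2})$ is exponentially integrable. We find the best exponential constant for every $n\ge3$, and prove a weak type inequality at that constant. For $n\ge5$ the extremal singularity is not radial: it is the logarithm of the distance from a plane of codimension four.

Under the analogous condition on $|\nabla u|^p$, the radial logarithm is extremal in an explicit range of $p\ge2$ containing $[n-1,n)$. For the remaining even $p$ we locate the best constant within a factor $e^{1/(19p)}$. We also bound the dimension of the set of logarithmic singularities. The case $p<2$ is left open.

**Table of contents**

1. Introduction
   - *Theorem 1: The sharp inequality for the Dirichlet energy*
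   - *Corollary 2: Exponential integrals on balls and on $\mathbb R^n$*
   - *Theorem 3: Larger exponents*
2. A weak type inequality for general exponents
   - *Theorem 4: The main estimate*
   - *Proof of Theorem 4: overview and preliminary lemmas*
   - *Proof of Theorem 4*
3. Proofs of Theorem 1, Corollary 2 and Theorem 3
4. Further results and extensions
   - *Theorem 10: The dimension of logarithmic singularities*
   - *The remaining exponents*

## 1. Introduction

Let $1\le p<n$, and let $\omega$ denote the area of $S^{n-1}$. For $u\in W^{1,p}_{\rm loc}(\mathbb R^n)$ consider the critical Morrey seminorm
$$[u]_p=\sup_{x\in\mathbb R^n,\ r>0}\Big(\frac{n-p}{\omega}\,r^{p-n}\int_{B(x,r)}|\nabla u|^p\,dy\Big)^{1/p},$$
normalized so that $[\log|x|]_p=1$. A classical theorem provides constants $\gamma,C>0$ such that
$$\int_B e^{\gamma|u-u_B|}\,dx\le C|B|\tag{1}$$
for every ball $B$, whenever $[u]_p\le1$. Here $u_B$ is the mean of $u$ on $B$. This follows from Poincaré's inequality and the theorem of John and Nirenberg [JN]. Trudinger gave a direct proof [Tr, Theorem 1]; see also [GT, Theorem 7.21].

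The sharp form of (1) asks for the following: *find the supremum $\gamma(n,p)$ of the admissible constants $\gamma$, identify the singularities that determine it, and decide what remains true at $\gamma=\gamma(n,p)$.*

Trudinger's paper contains a second exponential inequality, for gradients in $L^n$, and there the corresponding problem has long been solved. Moser [Mo] found the best constant, and Adams [A2] did so for derivatives of higher order. Alvino, Ferone and Trombetti [AFT] treated gradients in Lorentz spaces, including $L^{n,\infty}$, where the conclusion has the same form as (1). In these results the hypothesis is invariant under rearrangement, and the constant is determined by radial logarithms.

The Morrey condition has no such invariance, and much less is known about it. Riesz potentials of Morrey functions and their traces were studied by Adams [A1] and by Adams and Xiao [AX]. Hedberg's splitting of the potential [H] and the example $\log|x|$ give
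$$p\le\gamma(n,p)\le n.$$
We know of no pair $(n,p)$ for which $\gamma(n,p)$ has been determined. The closest result is due to Cabré and Charro [CC]. For subcritical Morrey conditions they found the optimal Lebesgue exponent, using powers of the distance from a set of lower dimension. Their result concerns the exponent of the target space, and does not give the constant in the critical case.

We first solve the problem for the Dirichlet energy. This is the Morrey condition produced by the monotonicity formula for stationary harmonic maps.

**Theorem 1.** *Let $n\ge3$ and*
$$\gamma_n=\begin{cases}3&\text{if } n=3,\\ \sqrt{8(n-2)}&\text{if } n\ge4.\end{cases}$$
*There is $C=C(n)$ with the following properties.*

*(a) If $[u]_2\le1$, then for every ball $B$ and every $\lambda>0$*
$$|\{x\in B:\ |u(x)-u_B|>\lambda\}|\le C|B|\,e^{-\gamma_n\lambda}.$$

*(b) If $[u]_2\le1$ and $u$ vanishes outside a set $\Omega$ of finite measure, then for every $\lambda>0$*
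$$|\{|u|>\lambda\}|\le C|\Omega|\,e^{-\gamma_n\lambda}.$$

*(c) The exponent is sharp. Every ball contains the support of a function $u\ge0$ with $[u]_2\le1$ and $|\{u>\lambda\}|\ge c\,e^{-\gamma_n\lambda}$ for some $c>0$ and all $\lambda>0$. In particular $\gamma(n,2)=\gamma_n$.*

The function in (c) is modeled on the logarithm of the distance from a plane of codimension $\min\{n,4\}$. For $n\ge5$ we have $\gamma_n<n$, so the radial logarithm predicts the wrong constant, and even the wrong order of growth in $n$. Without normalization, the result says that if $n\ge4$ and $\int_{B(x,r)}|\nabla u|^2\le Kr^{n-2}$ on all balls, then the critical exponent is $\sqrt{8\omega/K}$.

**Corollary 2.** *If $n\ge3$, $[u]_2\le1$ and $0<\theta<1$, then*
$$\int_Be^{\theta\gamma_n|u-u_B|}\,dx\le\frac{C|B|}{1-\theta},\qquad \int_{\mathbb R^n}\Big(e^{\theta\gamma_n|u|}-1-\theta\gamma_n|u|\Big)dx\le\frac{C\|u\|_2^2}{1-\theta},$$
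*with $C=C(n)$. The order $(1-\theta)^{-1}$ is attained as $\theta\to1$, and both integrals can diverge at $\theta=1$.*

To state the results for larger $p$, let $k\ge1$ be an integer with $2k<n$, and put
$$g_k(m)=m\prod_{i=1}^k\Big(\frac{n-2i}{m-2i}\Big)^{1/(2k)},\qquad m>2k.$$
This function decreases up to a point $m_k$ and then increases. The point $m_k$ does not depend on $n$, being the unique solution $m>2k$ of
$$\sum_{i=1}^k\frac m{m-2i}=2k.\tag{2}$$
For example $m_1=4$, $m_2=\frac12(9+\sqrt{17})=6.56\ldots$ and $m_3=9.10\ldots$

**Theorem 3.** *Let $2\le p<n$ and $k=\lfloor p/2\rfloor$.*

*(a) If $n\le m_k$, then $\gamma(n,p)=n$, and Theorem 1 holds with $[u]_p$ in place of $[u]_2$, with $n$ in place of $\gamma_n$, and with $C=C(n,p)$. This is the case, in particular, whenever $n-1\le p<n$.*

*(b) If $p=2k$ and $n>m_k$, then*
$$g_k(m_k)\le\gamma(n,p)\le\min_{m\in\mathbb Z,\ p<m\le n}g_k(m)\le e^{1/(19p)}g_k(m_k).$$
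*In particular $\gamma(n,p)<n$ if $n\ge m_k+1$.*

Reading (2) as a Riemann sum shows that $2k/m_k$ tends to $0.7968\ldots$, the positive root of $2x=-\log(1-x)$. So (a) covers all $p\ge0.8\,n$ when $n$ is large.

Both theorems come from one estimate, proved in Section 2 without rearrangements. Section 4 gives a dimension bound that explains codimension four, and lists the cases we have not settled. These include $p=1$, the case in which (1) is usually stated.

## 2. A weak type inequality for general exponents

Fix an integer $k\ge1$ and a number $p$ with $2k\le p<n$. For real $m>2k$ write
$$S=\sum_{i=1}^k\frac1{m-2i},\qquad \kappa=\prod_{i=1}^k\Big(\frac{m-2i}{n-2i}\Big)^{1/(2k)},\qquad q=\frac{2k}S-(m-2).\tag{3}$$
Then $g_k(m)=m/\kappa$. By (2), $q=2$ if $m=m_k$, and $q<2$ if $m<m_k$. In this section $C$ depends only on $n,p,k,m$, and $B_r=B(0,r)$.

**Theorem 4.** *Let $m=\min\{n,m_k\}$ and $\gamma=g_k(m)$. If $[u]_p\le1$, then for every ball $B$ and every $\lambda>0$*
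$$|\{x\in B:\ |u-u_B|>\lambda\}|\le C|B|\,e^{-\gamma\lambda}.\tag{4}$$
*If moreover $u$ vanishes outside a set $\Omega$ of finite measure, then*
$$|\{|u|>\lambda\}|\le C|\Omega|\,e^{-\gamma\lambda}.\tag{5}$$

### Proof of Theorem 4: overview and preliminary lemmas

Hedberg's splitting gives $u\le\log(1/\delta)+C$, where $\delta(x)$ is the scale below which $u$ is regular near $x$. This bound is sharp at a single point. It ignores, however, that $u$ cannot grow at the maximal rate at all points of a large set.

For $p=2$ we recover the missing information as follows. If $-\Delta L=|\nabla u|^2$, then for every real $s$
$$\operatorname{div}\big(-e^{2su-s^2L}\,\nabla L\big)=e^{2su-s^2L}\,|\nabla u-s\nabla L|^2\ge0.$$
The flux of this field through the level sets of $u$ is therefore bounded. Since $L$ also obeys a sharp Hedberg bound, we obtain a weighted energy estimate on each layer $\{\lambda<u<\lambda+1\}$. Fefferman's inequality converts that estimate into a bound on the volume. For $k>1$ the potential $L$ is replaced by a chain of $k$ potentials.

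Call $u$ *admissible* if $u\in C_c^\infty(B_3)$ and
$$\frac{n-p}{\omega}\,r^{p-n}\int_{B(x,r)}|\nabla u|^p\,dy\le1+C_0\sqrt r,\qquad x\in\mathbb R^n,\ 0<r\le1,\tag{6}$$
where $C_0$ is fixed by the next lemma. Covering $B_3$ by unit balls shows that then $\|\nabla u\|_p\le C$.

**Lemma 5.** *There is $C_0=C_0(n,p)$ such that, if $[u]_p\le1$ and $u_{B_1}=0$, then some sequence of admissible functions converges to $u$ in $L^1(B_1)$ and almost everywhere on $B_1$.*

**Proof.** By Poincaré's inequality the $L^p$ mean oscillation of $u$ on every ball is at most $C$. Comparing means on successively doubled balls gives
$$\Big(r^{-n}\int_{B(x,r)}|u|^p\Big)^{1/p}\le C\log\frac er,\qquad |x|\le3,\ 0<r\le1.$$
Take $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. By Minkowski's inequality, the left side of (6) for $\eta u$ is at most $(1+Cr\log(e/r))^p\le1+C_0\sqrt r$. Mollification preserves this bound, by Jensen's inequality. ///

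For the next three lemmas $u$ is admissible.

**Lemma 6.** *For $1\le s\le p$, $0<\delta\le1$ and $x\in\mathbb R^n$,*
$$\frac1\omega\int_{|x-y|>\delta}|\nabla u(y)|^s\,|x-y|^{s-n}\,dy\le\log\frac1\delta+C.$$

**Proof.** The region $|x-y|\ge1$ contributes at most $C$. For $s=p$, insert $t^{p-n}=1+(n-p)\int_t^1r^{p-n-1}dr$ with $t=|x-y|$. By Fubini's theorem and (6), the remaining integral is at most $C+\int_\delta^1(1+C_0\sqrt r)\,dr/r$.

For $s<p$, use $t^s\le\frac spt^p+1-\frac sp$ with $t=|x-y|\,|\nabla u(y)|$, and integrate against $\omega^{-1}|x-y|^{-n}dy$ over $\delta<|x-y|<1$. ///

Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put
$$h=|\nabla u|^{2k}+\chi,\qquad h_i(x)=\frac1\omega\int_{\mathbb R^n}|x-y|^{2k-2i-n}h(y)\,dy,\quad 0\le i\le k-1.$$
The function $h$ is smooth and supported in $B_3$, and $C^{-1}\le\int h\le C$. The $h_i$ are smooth and positive. With $M$ the centered maximal operator, define
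$$V=(Mh)^{1/(2k)},\qquad L_0=h_0,\qquad L_i=\frac1{2i}\log h_i\ \ (1\le i\le k-1),\qquad L_k=\log V.$$
Note that $|\nabla u|\le V$. Since $h\ge\chi$, we also have $L_j\ge-C$ on $B_4$ for $1\le j\le k$.

**Lemma 7.** *On $B_4$ we have*
$$|u|\le L_1+C,\qquad L_i\le L_j+C\quad(0\le i<j\le k).\tag{7}$$
*Moreover, on every ball of $\mathbb R^n$,*
$$\int_{B(x,r)}V^{7/4}\le Cr^{n-7/4}.\tag{8}$$

**Proof.** Let $D(r)=r^{2k-n}\int_{B(x,r)}h$. Then $D(r)\le C$ for all $x$ and $r$. This follows from (6) and Hölder's inequality if $r\le1$, and from $\int h\le C$ if $r>1$.

Fix $x\in B_4$, and put $\delta_j=e^{-L_j(x)}$ for $1\le j\le k$. The definition of $h_j$, or of $Mh$ when $j=k$, gives $D(r)\le Cr^{2j}\delta_j^{-2j}$. Thus
$$D(r)\le C\min\{1,(r/\delta_j)^{2j}\}.\tag{9}$$
For $1\le i<j\le k$, summation over dyadic annuli gives
$$h_i(x)\le C\sum_{r\in2^{\mathbb Z}}r^{-2i}D(r)\le C\delta_j^{-2i},$$
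that is, $L_i\le L_j+C$.

Next let $\delta=\min\{\delta_1,1\}$, so that $\log(1/\delta)\le L_1(x)+C$. Split at $|x-y|=\delta$ both the integral defining $L_0(x)$ and the integral in
$$|u(x)|\le\frac1\omega\int|\nabla u(y)|\,|x-y|^{1-n}dy.$$
By Lemma 6 with $s=2k$ and $s=1$, each outer part is at most $\log(1/\delta)+C$. The inner parts are bounded by $C\sum D(r)$ and $C\sum D(r)^{1/(2k)}$, summed over $r=2^{-l}\delta$, $l\ge0$. Both sums are at most $C$, by (9) with $j=1$. This proves (7).

Finally, on $B=B(x,r)$ the bound $D\le C$ gives $Mh\le M(h1_{2B})+Cr^{-2k}$. Kolmogorov's inequality, with exponent $7/(8k)<1$, now yields (8). ///

The following lemma is the main step.

**Lemma 8.** *Let $m>2k$ be any real number, with $\kappa$ and $q$ as in (3). There is $j\in\{1,\dots,k\}$ such that for all $\lambda\ge0$*
$$\int_{\{\lambda<u<\lambda+1\}}\exp\Big[\frac{m-2+q}{\kappa}\,u-qL_j\Big]\,|\nabla u|^2\,dx\le C.\tag{10}$$

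**Proof.** Sums and products with no indicated range are over $0\le i\le k-1$. Put $w=u/\kappa$ and $a_i=1/(m-2-2i)$. Then
$$\sum a_i=S,\qquad k+\sum2ia_i=(m-2)S.\tag{11}$$

*Step 1: a differential inequality.* Direct differentiation gives $-\Delta h_{k-1}=(n-2)h$ and
$$-\Delta h_i=(n-2k+2i)(2k-2i-2)\,h_{i+1},\qquad 0\le i\le k-2.$$
Let $R_i=-\Delta L_i-2i|\nabla L_i|^2$. We have $R_0=-\Delta h_0$. For $i\ge1$, the classical logarithmic substitution gives $R_i=-\Delta h_i/(2ih_i)$. Hence all the $R_i$ are nonnegative, and their product telescopes:
$$\prod R_i=h\prod_{l=1}^k(n-2l),\qquad\text{so}\qquad\prod a_iR_i=\kappa^{-2k}h\ge|\nabla w|^{2k}.$$
By the arithmetic–geometric mean inequality, $\sum a_iR_i\ge k|\nabla w|^2$. Thus $F=\sum a_iL_i$ satisfies
$$-\Delta F\ge k|\nabla w|^2+\sum2ia_i|\nabla L_i|^2.\tag{12}$$

*Step 2: a field with nonnegative divergence.* Define the smooth functions and fields
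$$\Phi=\frac1S\Big(2kw+\sum4ia_iL_i-(m-2)F\Big),\qquad \xi=\frac{\nabla F}S,\qquad Y=-e^\Phi\,\nabla F.$$
Then
$$\nabla\Phi\cdot\nabla F=2k\nabla w\cdot\xi+\sum4ia_i\nabla L_i\cdot\xi-(m-2)S|\xi|^2.$$
Using (11) and (12) to complete the squares, we get
$$e^{-\Phi}\operatorname{div}Y=-\Delta F-\nabla\Phi\cdot\nabla F\ge k|\nabla w-\xi|^2+\sum2ia_i|\nabla L_i-\xi|^2.\tag{13}$$
On $\partial B_4$ we have $u=0$, $C^{-1}\le h_i\le C$ and $|\nabla h_i|\le C$, hence $|Y|\le C$. The divergence theorem gives
$$\int_{B_4}\operatorname{div}Y\,dx\le C.\tag{14}$$

*Step 3: restriction to a layer.* Let $A=\{\lambda<u<\lambda+1\}$ and $T=\min\{(u-\lambda)^+,1\}$. The function $T$ is Lipschitz and supported in $B_3$. Since $0\le T\le1$ and $\operatorname{div}Y\ge0$, (14) gives
$$\kappa S\int_Ae^\Phi\,\nabla w\cdot\xi=-\int\nabla T\cdot Y=\int T\operatorname{div}Y\le C.$$
By (13) and (14), also $\int_Ae^\Phi|\nabla w-\xi|^2\le C$. As $|\nabla w|^2\le|\nabla w-\xi|^2+2\nabla w\cdot\xi$, we conclude that
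$$\int_Ae^\Phi|\nabla u|^2\le C.\tag{15}$$

*Step 4: a lower bound for $\Phi$.* We can write
$$\Phi=(m-2+q)w-\sum c_iL_i,\qquad c_i=\frac{(m-2-4i)\,a_i}S,$$
and $\sum c_i=q$ by (11). Since $c_0>0$ and $m-2-4i$ decreases with $i$, there is $j\in\{1,\dots,k\}$ such that $c_i>0$ for $i<j$, and $c_i\le0$ for $j\le i\le k-1$. In either case (7) gives $c_iL_i\le c_iL_j+C$ on $B_4$. Hence $\Phi\ge(m-2+q)w-qL_j-C$ there, and (10) follows from (15). ///

We shall also use Fefferman's inequality [F], in the form proved by Chiarenza and Frasca [CF]. *Let $1<s<n$ and $1<t\le n/s$, and suppose that $W\ge0$ satisfies $\int_{B(x,r)}W^t\le Kr^{n-st}$ on all balls. Then*
$$\int|\varphi|^sW\le C(n,s,t,K)\int|\nabla\varphi|^s,\qquad\varphi\in C_c^\infty(\mathbb R^n).\tag{16}$$
By density, (16) extends to every $\varphi\in L^{ns/(n-s)}$ with $\nabla\varphi\in L^s$.

### Proof of Theorem 4

Suppose first that $u$ is admissible, and apply Lemma 8 with $m=\min\{n,m_k\}$. The exponent in (10) equals
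$$\gamma u-2L_j+(2-q)\Big(L_j-\frac u\kappa\Big).$$
If $m=m_k$, the last term vanishes. Otherwise $m=n$, $\kappa=1$ and $q<2$, and the last term is at least $-C$ by (7). Since $L_j\le\log V+C$, in both cases we obtain
$$\int_{\{\lambda<u<\lambda+1\}}\frac{|\nabla u|^2}{V^2}\,dx\le Ce^{-\gamma\lambda},\qquad\lambda\ge0.$$
Let $T=\min\{(u-\lambda)^+,1\}$ and $f=|\nabla T|/V$. Then $0\le f\le1$, so
$$\|f\|_3^3\le\|f\|_2^2\le Ce^{-\gamma\lambda}.$$

Let $E=\{u>\lambda+1\}$, and let $z$ be the Newtonian potential of $1_E$, so that $-\Delta z=1_E$. By (8) we may apply (16) to the components of $\nabla z$, with $s=3/2$, $t=7/6$ and $W=V^{3/2}$. Together with the Calderón–Zygmund inequality this gives
$$\|V\nabla z\|_{3/2}\le C\|D^2z\|_{3/2}\le C|E|^{2/3}.$$
Since $T=1$ on $E$,
$$|E|=\int T\,(-\Delta z)=\int\nabla T\cdot\nabla z\le\|f\|_3\,\|V\nabla z\|_{3/2}\le C\|f\|_3\,|E|^{2/3}.$$
Therefore $|E|\le C\|f\|_3^3\le Ce^{-\gamma\lambda}$. The same bound holds for $-u$.

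Now let $[u]_p\le1$. The seminorm is invariant under translations, dilations and the addition of constants, so we may assume that $B=B_1$ and $u_B=0$. For $\lambda\ge1$, (4) follows from the bound just proved, Lemma 5 and Fatou's lemma. For $\lambda<1$ it is trivial.

To prove (5), take the maximal dyadic cubes $Q$ with $|Q\cap\Omega|>|Q|/2$. They cover almost all of $\Omega$, and $\sum|Q|\le2|\Omega|$. Let $B_Q$ be the ball circumscribed about the parent of $Q$. The function $u$ vanishes on at least half of that parent, so Poincaré's inequality gives $|u_{B_Q}|\le C$. Apply (4) on each $B_Q$ and sum. ///

## 3. Proofs of Theorem 1, Corollary 2 and Theorem 3

Like the examples in [CC], our test functions are built from the distance to a set of lower dimension. For an integer $m$ with $p<m\le n$, write $x=(x',x'')\in\mathbb R^m\times\mathbb R^{n-m}$ and
$$A_{m,p}=\frac1\omega\int_{S^{n-1}}|\sigma'|^{-p}\,d\sigma=\frac{\Gamma(\frac n2)\,\Gamma(\frac{m-p}2)}{\Gamma(\frac m2)\,\Gamma(\frac{n-p}2)}.$$
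Thus $A_{n,p}=1$, and $mA_{m,2k}^{1/(2k)}=g_k(m)$.

**Lemma 9.** *Let $1\le p<m\le n$, with $m$ an integer. Then $[\log|x'|]_p=A_{m,p}^{1/p}$. Every ball contains the support of a function $u\ge0$ such that $[u]_p\le1$ and, for some $c>0$,*
$$|\{u>\lambda\}|\ge c\exp\big(-mA_{m,p}^{1/p}\lambda\big),\qquad\lambda>0.$$
*Consequently $\gamma(n,p)\le mA_{m,p}^{1/p}$.*

**Proof.** For fixed $y''$, the section of $B(x,r)$ is a ball of $\mathbb R^m$. The integral of $|y'|^{-p}$ over such a ball is largest when the ball is centered at $0$. Hence
$$\int_{B(x,r)}|y'|^{-p}dy\le\int_{B_r}|y'|^{-p}dy=\frac{\omega A_{m,p}}{n-p}\,r^{n-p},\tag{17}$$
which proves the first assertion.

Choose $\eta\in C_c^\infty(\mathbb R^{n-m})$ with $0\le\eta\le1$ and $\eta=1$ near $0$; if $m=n$, take $\eta=1$. The function $1-\eta$ is nonnegative and has bounded second derivatives. Therefore $|\nabla\eta|^2\le C_1(1-\eta)\le C_1(1-\eta^2)$ for some $C_1$. Fix $\rho>0$ with $C_1\rho^2\le1$, and let
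$$u(x)=A_{m,p}^{-1/p}\,\eta(x'')\log^+\frac\rho{|x'|}.$$
Since $|x'|\log^+(\rho/|x'|)\le\rho$, we have
$$A_{m,p}^{2/p}\,|x'|^2|\nabla u|^2\le\eta^2+C_1\rho^2(1-\eta^2)\le1.$$
So $[u]_p\le1$ by (17). The lower bound for the level sets comes from the region where $\eta=1$. A dilation and a translation place the support in any given ball. ///

**Proof of Theorem 1.** Take $k=1$, $p=2$ and $m=\min\{n,4\}$. Then
$$g_1(m)=m\sqrt{\frac{n-2}{m-2}}=\gamma_n.$$
Parts (a) and (b) are Theorem 4. Since $m$ is an integer, Lemma 9 gives the function in (c). Integrating (a) in $\lambda$ proves (1) for every $\gamma<\gamma_n$, so $\gamma(n,2)=\gamma_n$. ///

**Proof of Corollary 2.** The first inequality follows by integrating Theorem 1(a). For the second, the integrand is at most $Cu^2$ where $|u|\le1$. On the set $\{|u|>1\}$, whose measure is at most $\|u\|_2^2$, apply Theorem 1(b) to $(|u|-1)^+$ and integrate in $\lambda$. The function in Theorem 1(c) proves the last assertions. ///

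**Proof of Theorem 3.** If $n\le m_k$, Theorem 4 applies with $m=n$ and $\gamma=g_k(n)=n$. Lemma 9 with $m=n$ gives sharpness.

At $m=2k+2$ the left side of (2) equals $(k+1)\sum_{i=1}^k1/i$. This is at least $2k$, by the inequality between the arithmetic and harmonic means. Hence
$$m_k\ge2k+2.$$
If $p\ge n-1$, then $2k\ge n-2$, and so $n\le m_k$. This completes (a).

In (b), the first two inequalities are Theorem 4 and Lemma 9. For $m\ge2k+2$,
$$(\log g_k)''(m)\le\frac1{2k}\sum_{i=1}^k\frac1{(m-2i)^2}\le\frac{\pi^2}{24p}.$$
An integer $m$ nearest to $m_k$ lies in $[2k+2,n]$, and $g_k'(m_k)=0$. Taylor's formula gives
$$\log g_k(m)-\log g_k(m_k)\le\frac{\pi^2}{192p}<\frac1{19p}.$$
Finally, if $n\ge m_k+1$, then $\gamma(n,p)\le g_k(n-1)<g_k(n)=n$. ///

## 4. Further results and extensions

### The dimension of logarithmic singularities

Other values of $m$ in Lemma 8 measure the size of the set where $u$ grows at a prescribed rate. For $\tau>0$ let
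$$E_\tau=\Big\{x:\ \limsup_{r\to0}\frac{u_{B(x,r)}}{\log(1/r)}\ge\tau\Big\}.$$

**Theorem 10.** *If $n\ge3$, $[u]_2\le1$ and $0<\tau\le1$, then*
$$\dim_HE_\tau\le(n-2)(1-\tau^2).$$
*Whenever the right side is an integer, equality holds for some $u$.*

**Proof.** It suffices to estimate $E_\tau\cap B_{1/2}$ when $u_{B_1}=0$. Fix $0<t<\tau$, and put $q=(n-2)t^2$ and $m=q+2$. For $k=1$ this agrees with (3), and $\kappa=t$. Fix also $0<b<2q/t$. Constants may now depend on $t$ and $b$. Summing (10) over the layers, we find that every admissible $v$, with its associated function $V$, satisfies
$$\int_{\{v>0\}}e^{bv}\,V^{-q}\,|\nabla v|^2\le C.\tag{18}$$

Call a ball $B=B(x,r)\subset B_1$ *good* for $u$ if
$$u_B>t\log\frac1r,\qquad\frac1{|B|}\int_B|u-u_B|>2^{-n}t\log2.$$
Every $x\in E_\tau\cap B_{1/2}$ is the center of arbitrarily small good balls. Indeed, the sequence $\alpha_i=u_{B(x,2^{-i})}-ti\log2$ is unbounded above and has bounded increments. So $\alpha_{i+1}>\alpha_i>0$ for infinitely many $i$, and for these $i$ the ball $B(x,2^{-i})$ is good.

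Suppose that a ball $B$ of radius $r$ is good for an admissible $v$. Poincaré's inequality gives $\int_B|\nabla v|\ge cr^{n-1}$. For $N\ge1$ let
$$Z=\{y\in B:\ V(y)>N/r\ \text{ or }\ v(y)<v_B-N\}.$$
By (8), (6) and Poincaré's inequality, $|Z|\le C|B|/N$. Hence $\int_Z|\nabla v|\le CN^{-1/2}r^{n-1}$, by (6) and the Cauchy–Schwarz inequality. Fixing $N$ large, we obtain $\int_{B\setminus Z}|\nabla v|\ge cr^{n-1}$, and so $\int_{B\setminus Z}|\nabla v|^2\ge cr^{n-2}$.

If $r<e^{-N/t}$, then $v>0$ on $B\setminus Z$. The ball therefore contributes at least $cr^s$ to (18), where
$$s=n-2+q-bt>0.$$
It follows that $\sum r_i^s\le C$ for every finite family of disjoint good balls with radii $r_i<e^{-N/t}$.

A finite family of balls that are good for $u$ remains good for close approximations in $L^1(B_1)$. By Lemma 5, the same bound therefore holds for $u$. The $5r$ covering lemma now gives $\mathcal H^s(E_\tau\cap B_{1/2})<\infty$. Let $b\to2q/t$, and then $t\to\tau$.

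Finally, suppose that $(n-2)(1-\tau^2)=n-m$ with $m\in\{3,\dots,n\}$. Then $u=\tau\log(1/|x'|)$, with $x'\in\mathbb R^m$, has $[u]_2=1$ by Lemma 9. For this function $E_\tau$ is the plane $\{x'=0\}$. ///

Theorem 10 accounts for the value of $\gamma_n$. Singularities of strength $\tau$ have codimension at least $2+(n-2)\tau^2$, and
$$\gamma_n=\min_{0<\tau\le1}\frac{2+(n-2)\tau^2}{\tau}.$$
For $n\ge4$ the minimum is reached when this codimension equals four. Because four is an integer, a plane realizes it.

### The remaining exponents

We have not determined $\gamma(n,p)$ for $1\le p<2$, nor for $p>2$ when $n>m_{\lfloor p/2\rfloor}$. For $p<2$ our argument does not apply, since $|\nabla u|^2$ need not be locally integrable. For even $p>2$, the gap in Theorem 3(b) is the difference between minimizing $g_k$ over real codimensions and over integer ones.

It is natural to ask whether the examples of Lemma 9 are always extremal, that is, whether
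$$\gamma(n,p)=\min_{m\in\mathbb Z,\ p<m\le n}mA_{m,p}^{1/p}.$$
For $p=1$ and $n\ge3$ this minimum is attained in codimension three. In that case we have proved only the upper bound.
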